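\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{c_{\rm LLW}}
\newcommand{\tcL}{\tilde c_{\rm LLW}}
\newcommand{\cn}{\hat c_{\rm nlp}}
\newcommand{\ep}{\varepsilon}

\title{\bf Asymptotic spreading of two weakly competing species with exponentially decaying initial data: A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu, Liu and Lam determined the three spreading speeds of the Lotka-Volterra system with weak competition and exponentially decaying initial data. We give a short proof of their theorem, based on two explicit comparison functions. A cosine bump, moved along a broken line, bounds the speeds from below. The minimal traveling wave, with a small tail added, bounds them from above. The proof uses no viscosity solutions, no asymptotic expansion of traveling waves and no perturbation of the system. It also covers the borderline case in which the two rightward fronts merge.
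\end{abstract}

{\small\tableofcontents}

\section{Introduction}

When one species invades the range of a competitor, the theory of monotone systems identifies its spreading speed with the least speed of a traveling wave. We consider the competition-diffusion system
\begin{equation}\label{eq:sys}
\begin{cases}
\partial_t u-\partial_{xx}u=u(1-u-av) & \text{in }(0,\infty)\times\R,\\
\partial_t v-d\partial_{xx}v=rv(1-bu-v) & \text{in }(0,\infty)\times\R,\\
(u,v)(0,x)=(u_0,v_0)(x) & \text{on }\R,
\end{cases}
\end{equation}
where $d,r>0$ and $0<a,b<1$. Its coexistence state is
$$
(k_1,k_2)=\left(\frac{1-a}{1-ab},\frac{1-b}{1-ab}\right).
$$
For this system the theory gives the following.

\begin{theorem}[Lewis, Li and Weinberger \cite{LLW,LWL}; see also \cite{LZ}]\label{thm:LLW}
There is a number $\cL\in[2\sqrt{1-a},2]$ with these properties.
\begin{itemize}
\item[\rm(a)] Let $v_0\equiv1$, and let $u_0\not\equiv0$ be continuous and compactly supported, with $0\le u_0<1$. As $t\to\infty$, $(u,v)\to(k_1,k_2)$ uniformly in $|x|\le ct$ if $c<\cL$, and $(u,v)\to(0,1)$ uniformly in $|x|\ge ct$ if $c>\cL$.
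\item[\rm(b)] The system has a traveling wave $(U,V)(x-\cL t)$ with $U'\le0\le V'$, $(U,V)(-\infty)=(k_1,k_2)$ and $(U,V)(\infty)=(0,1)$.
\end{itemize}
\end{theorem}

\begin{remark}\label{rmk:swap}
The pair $(v,u)(t/r,-\sqrt{d/r}\,x)$ solves the same system with $(a,b,d,r)$ replaced by $(b,a,1/d,1/r)$. This change of variables divides speeds by $\sqrt{dr}$. Hence Theorem \ref{thm:LLW} also gives the speed $\tcL\in[2\sqrt{dr(1-b)},2\sqrt{dr}]$ at which $v$ invades the state $(1,0)$.
\end{remark}

If both species enter an empty habitat, the slower one may travel faster than Theorem \ref{thm:LLW} predicts. Its exact speed for exponentially decaying data was found by Liu, Liu and Lam \cite{LLL2}. Our purpose is to give an elementary proof of their result. Apart from Theorem \ref{thm:LLW}, which defines two of the constants in the statement, we use only the maximum principle and interior parabolic estimates.

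\subsection{Known results for one population}

For the Fisher-KPP equation $\partial_t w=D\partial_{xx}w+w(\rho-w)$, data decaying like $e^{-\lambda x}$ spread at the speed $\min_{0<p\le\lambda}(Dp+\rho/p)$; see \cite{Kametaka,McKean}. If the growth rate increases across a line moving ahead of the front, then the favorable region can accelerate the front from a distance. This nonlocal pulling was observed by Holzer and Scheel \cite{HS}. It has been analyzed through Hamilton-Jacobi equations by Lam and Yu \cite{LY}, and through comparison arguments by Giletti, Girardin and Matano \cite{GGM} and by Giletti and Guo \cite{GG}.

\subsection{Known results for two populations}

The joint invasion of an empty habitat was discussed by Shigesada and Kawasaki \cite[Ch.~7]{SK}. Lin and Li \cite{LinLi} estimated the second speed under weak competition. For $0<a<1<b$, Girardin and Lam \cite{GL} found this speed by gluing many super- and sub-solutions, among them traveling waves of perturbed systems.

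Liu, Liu and Lam settled the case $0<a,b<1$, first for data vanishing on a half-line \cite{LLL1} and then for exponentially decaying data \cite{LLL2}. They follow the geometric optics method of Freidlin \cite{Freidlin} and of Evans and Souganidis \cite{ES}; see \cite{LWY} for a recent survey. The proof in \cite{LLL2} passes to half-relaxed limits, establishes a comparison theorem for discontinuous Hamiltonians, and constructs viscosity super- and sub-solutions case by case. It then appeals to a separate result, \cite[Lemma 2.4]{LLL1}, to turn decay along a ray into an upper bound on the speed.

\subsection{Main results}

We write $f\sim g$ if $f/g$ stays between two positive constants near the indicated end of the line. The hypothesis of \cite{LLL2} is
$$
{\rm(H_\lambda)}\quad
\begin{cases}
u_0,v_0\in C(\R;(0,1]),\qquad \inf_{x\le0}u_0(x)>0,\\
u_0\sim e^{-\lambda_ux}\ \text{ and }\ v_0\sim e^{-\lambda_v^+x}\ \text{ at }\infty,\qquad v_0\sim e^{\lambda_v^-x}\ \text{ at }-\infty,
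\end{cases}
$$
for some $\lambda_u,\lambda_v^\pm>0$. With $\wedge$ denoting the minimum, let
$$
\lambda_1=\lambda_v^+\wedge\sqrt{r/d},\qquad \lambda_2=\lambda_u\wedge1,\qquad \lambda_3=\lambda_v^-\wedge\sqrt{r(1-b)/d},
$$
$$
\sigma_1=d\lambda_1+\frac r{\lambda_1},\qquad \sigma_2=\lambda_2+\frac1{\lambda_2},\qquad \sigma_3=d\lambda_3+\frac{r(1-b)}{\lambda_3}.
$$
Next, let $\tilde\lambda_{\rm nlp}=\frac12\big[\sigma_1-\sqrt{(\sigma_1-2\lambda_u)^2+4a}\,\big]$ and
\begin{equation}\label{eq:cnlp}
\cn=\begin{cases}
\frac{\sigma_1}2-\sqrt a+\frac{1-a}{\sigma_1/2-\sqrt a} & \text{if }\sigma_1<2\lambda_u\text{ and }\sigma_1\le2(\sqrt a+\sqrt{1-a}),\\[2pt]
\tilde\lambda_{\rm nlp}+\frac{1-a}{\tilde\lambda_{\rm nlp}} & \text{if }\sigma_1\ge2\lambda_u\text{ and }\tilde\lambda_{\rm nlp}\le\sqrt{1-a},\\[2pt]
2\sqrt{1-a} & \text{otherwise.}
\end{cases}
\end{equation}
The three speeds are
$$
c_1=\sigma_1,\qquad c_2=\max\{\cL,\cn\},\qquad c_3=-\max\{\tcL,\sigma_3\}.
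$$

\begin{theorem}[Liu, Liu and Lam \cite{LLL2}]\label{thm:main}
Suppose that $\rm(H_\lambda)$ holds and $\sigma_1>\sigma_2$. Then $c_3<0<c_2<c_1$, and for every small $\eta>0$ the solution of \eqref{eq:sys} satisfies
\begin{equation}\label{eq:spread}
\begin{cases}
\lim\limits_{t\to\infty}\ \sup\limits_{x>(c_1+\eta)t}(|u|+|v|)=0,\\
\lim\limits_{t\to\infty}\ \sup\limits_{(c_2+\eta)t<x<(c_1-\eta)t}(|u|+|v-1|)=0,\\
\lim\limits_{t\to\infty}\ \sup\limits_{(c_3+\eta)t<x<(c_2-\eta)t}(|u-k_1|+|v-k_2|)=0,\\
\lim\limits_{t\to\infty}\ \sup\limits_{x<(c_3-\eta)t}(|u-1|+|v|)=0.
\end{cases}
\end{equation}
\end{theorem}

When $\sigma_1=\sigma_2$, the coexistence state invades $(0,0)$ directly, as in the traveling waves of Tang and Fife \cite{TF}. In \cite{LLL2} this is deduced from Theorem \ref{thm:main} by perturbing the system and using the continuity of $\cL$ in the parameters. Here it needs no further estimate.

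\begin{theorem}[Liu, Liu and Lam \cite{LLL2}]\label{thm:equal}
Suppose that $\rm(H_\lambda)$ holds and $\sigma_1=\sigma_2$. Then $c_2=c_1$, and the first, third and fourth limits in \eqref{eq:spread} hold.
\end{theorem}

\subsection{Outline of the proof}

\begin{enumerate}
\item \emph{Lower bounds.} We move a cosine bump along a line ahead of the first front, where there is almost no competition. We then let it turn and move more slowly until it has grown to order one. This gives the bounds $\sigma_1$, $\sigma_3$ and $\cn$ at once (Proposition \ref{prop:lower}). The bump is the classical compactly supported sub-solution, which goes back to Aronson and Weinberger \cite{AW}. The broken line is the optimal path of the control problem in \cite{LLL1}; we need not prove that it is optimal.

\item \emph{Upper bounds.} For $c>\cL$ and suitable $\lambda$, the pair
$$
\Big(U(\xi)+\frac{\ep}{1+e^{\lambda\xi}},\ V(\xi)-\ep\Big),\qquad \xi=x-ct-K,
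$$
is a super-solution on the whole line (Lemma \ref{lem:super}). Barriers of this kind originate with Fife and McLeod \cite{FM} and Rothe \cite{Rothe}. The closest one we know is that of Wu, Xiao and Zhou \cite{WXZ}, who treat pushed fronts for $0<a<1<b$ using amplitudes that decay in time and the sharp asymptotics of the wave. We keep $\ep$ constant and let the excess speed $c-\cL$ absorb the errors. It is then irrelevant whether the wave is pulled or pushed. The idea of comparing inside a cone, with a decay estimate on its edge, is taken from \cite{LLL1}.
\end{enumerate}

Section \ref{S2} contains the immediate estimates. The lower bounds are proved in Section \ref{S3}, and the upper bounds and Theorem \ref{thm:main} in Section \ref{S4}. Section \ref{S5} treats Theorem \ref{thm:equal}. A standard convergence lemma is proved in the Appendix.

\section{First estimates of the speeds}\label{S2}

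Unless stated otherwise, $(u,v)$ solves \eqref{eq:sys}, $\rm(H_\lambda)$ holds and $\sigma_1\ge\sigma_2$. In particular $0<u,v\le1$. Set
$$
N_1[u,v]=\partial_tu-\partial_{xx}u-u(1-u-av),\qquad N_2[u,v]=\partial_tv-d\partial_{xx}v-rv(1-bu-v).
$$
A bounded nonnegative pair $(\overline u,\underline v)$ is a \emph{super-solution} if $N_1[\overline u,\underline v]\ge0\ge N_2[\overline u,\underline v]$. By the comparison principle for competitive systems, the inequalities $u\le\overline u$ and $v\ge\underline v$ then pass from the parabolic boundary of a domain to its interior.

For an open interval $I\subset\R$, possibly unbounded, let $I_\eta$ be the set of points at distance at least $\eta$ from $\R\setminus I$. We say that
\begin{itemize}
\item $w$ \emph{persists on} $I$ if $\liminf_{t\to\infty}\inf_{x/t\in I_\eta}w(t,x)>0$ for all small $\eta>0$;
\item $w\to k$ \emph{on} $I$ if $\lim_{t\to\infty}\sup_{x/t\in I_\eta}|w(t,x)-k|=0$ for all small $\eta>0$.
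\end{itemize}

\begin{proposition}\label{prop:first}
\begin{itemize}
\item[\rm(i)] There is $M\ge1$ such that, for $t\ge0$ and $x\in\R$,
$$
u\le Me^{-px+(p^2+1)t}\quad(0\le p\le\lambda_u),\qquad v\le Me^{\mp px+(dp^2+r)t}\quad(0\le p\le\lambda_v^\pm).
$$
\item[\rm(ii)] We have $u\to0$ on $(\sigma_2,\infty)$ and $v\to0$ on $(\sigma_1,\infty)$. Moreover,
\begin{equation}\label{eq:ahead}
\lim_{K\to\infty}\ \sup_{t\ge0,\ x\ge\sigma_1t+K}(u+v)=0.
\end{equation}
\item[\rm(iii)] The species $u$ persists on $(-\cL,\cL)$, and $v$ persists on $(-\tcL,\tcL)$.
\end{itemize}
\end{proposition}

\begin{proof}
The exponentials in (i) solve $\partial_tw=\partial_{xx}w+w$ and $\partial_tw=d\partial_{xx}w+rw$, of which $u$ and $v$ are respective sub-solutions. By $\rm(H_\lambda)$ they dominate the initial data when $M$ is large. This proves (i). In particular $u\le Me^{-\lambda_2(x-\sigma_2t)}$ and $v\le Me^{-\lambda_1(x-\sigma_1t)}$, which gives (ii).

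For (iii), choose a continuous, compactly supported $\zeta\not\equiv0$ with $0\le\zeta\le u_0/2$. Compare $(u,v)$ with the solution starting from $(\zeta,1)$, and apply Theorem \ref{thm:LLW}(a). The claim for $v$ follows in the same way from Remark \ref{rmk:swap}.
\end{proof}

We next merge the three cases of \eqref{eq:cnlp}. For positive $D,\rho,\lambda,\sigma$, the maximum
\begin{equation}\label{eq:max}
\max_{0\le p\le\lambda}(\sigma p-Dp^2-\rho)
\end{equation}
is attained at $p=\lambda\wedge\frac{\sigma}{2D}$. It is zero if $\sigma=\min_{0<p\le\lambda}(Dp+\rho/p)$, and positive if $\sigma$ is larger. The numbers $\sigma_1,\sigma_2,\sigma_3$ are these minima for $(D,\rho,\lambda)=(d,r,\lambda_v^+)$, $(1,1,\lambda_u)$ and $(d,r(1-b),\lambda_v^-)$. Define
$$
\kappa=\lambda_u\wedge\frac{\sigma_1}2,\qquad \mu=\sigma_1\kappa-\kappa^2-1,\qquad
\ell=\frac{\sigma_1}2-\sqrt{\Big(\frac{\sigma_1}2-\kappa\Big)^2+a},\qquad \lambda_*=\ell\wedge\sqrt{1-a}.
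$$
Thus $\mu>0$ if $\sigma_1>\sigma_2$, and $\mu=0$ if $\sigma_1=\sigma_2$.

\begin{lemma}\label{lem:alg}
We have $0<\ell<\sigma_1/2$ and $\sigma_1\ell-\ell^2-(1-a)=\mu$. Furthermore,
$$
\cn=\lambda_*+\frac{1-a}{\lambda_*}\qquad\text{and}\qquad \lambda_*(\sigma_1-\cn)\le\mu,
$$
with equality if $\ell\le\sqrt{1-a}$. If $\sigma_1>\sigma_2$, then $c_2<\sigma_1$.
\end{lemma}

\begin{proof}
Let $G(s)=\sigma_1s-s^2-(1-a)$. Completing the square gives $G(\ell)=\mu\ge0>G(0)$. Since $\ell<\sigma_1/2$ and $G$ increases on $(-\infty,\sigma_1/2]$, we get $\ell>0$.

If $\sigma_1<2\lambda_u$ then $\ell=\sigma_1/2-\sqrt a$, and otherwise $\ell=\tilde\lambda_{\rm nlp}$. So the formula for $\cn$ restates \eqref{eq:cnlp}, and $\lambda_*(\sigma_1-\cn)=G(\lambda_*)\le G(\ell)=\mu$.

Finally, let $\sigma_1>\sigma_2$. Then $\cL\le2\le\sigma_2<\sigma_1$, and $\cn$ equals either $\sigma_1-\mu/\ell$ or $2\sqrt{1-a}$. Both are less than $\sigma_1$.
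\end{proof}

\section{Estimating the speeds from below}\label{S3}

Each component of the solution satisfies an equation
\begin{equation}\label{eq:scalar}
\partial_tw-D\partial_{xx}w=w\,(g(t,x)-Aw)\quad\text{in }(0,\infty)\times\R,
\end{equation}
with constants $D,A>0$ and a bounded function $g$. In Subsections \ref{SS31} and \ref{SS32}, $w$ is any classical solution of \eqref{eq:scalar} that is positive and continuous on $[0,\infty)\times\R$.

\subsection{A moving bump}\label{SS31}

Given $\delta>0$, define $\ep$ and $L>0$ by $A\ep=D\pi^2/(4L^2)=\delta/3$. Let $\phi(z)=\cos\frac{\pi z}{2L}$, and let
$$
H(t,x)=\ep\wedge\inf_{|z|<L}\frac{w(t,x+z)}{\phi(z)}
$$
be the height, capped at $\ep$, of the tallest bump that fits under $w(t,\cdot)$ at $x$. Clearly
\begin{equation}\label{eq:H}
\ep\wedge\min_{|z|\le L}w(t,x+z)\le H(t,x)\le w(t,x).
\end{equation}

\begin{lemma}\label{lem:bump}
Let $t_0,\tau,p\ge0$ and $x_0,\rho\in\R$, and put $X(t)=x_0+2Dp(t-t_0)$. If $g\ge\rho-\delta/3$ in the strip $\{t_0\le t\le t_0+\tau,\ |x-X(t)|\le L\}$, then
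$$
H\big(t_0+\tau,X(t_0+\tau)\big)\ge e^{-2pL}\min\big\{\ep,\ e^{(\rho-Dp^2-\delta)\tau}H(t_0,x_0)\big\}.
$$
\end{lemma}

\begin{proof}
Let $\gamma=\rho-Dp^2-\delta$ and $m=\min\{\ep e^{-\gamma\tau},H(t_0,x_0)\}$. In the strip, consider
$$
\psi(t,x)=me^{\gamma(t-t_0)}e^{-p(z+L)}\phi(z),\qquad z=x-X(t).
$$
The factor $me^{\gamma(t-t_0)}$ is at most $\ep$ at both ends of the time interval, so $0\le\psi\le\ep$. Hence
$$
\partial_t\psi-D\partial_{xx}\psi=\Big(\gamma+Dp^2+\frac{D\pi^2}{4L^2}\Big)\psi=\Big(\rho-\frac{2\delta}3\Big)\psi\le\psi\,(g-A\psi).
$$
Also $\psi=0$ on the sides of the strip, and $\psi\le H(t_0,x_0)\phi(z)\le w$ at $t=t_0$. By comparison, $w\ge\psi$ in the strip. At $t=t_0+\tau$ this gives $w\ge e^{-2pL}me^{\gamma\tau}\phi(z)$, which is the claim.
\end{proof}

\subsection{Spreading along a broken line}\label{SS32}

\begin{proposition}\label{prop:lower}
Let $\rho_-,\rho_+,\lambda,\sigma>0$, and suppose that
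$$
g\ge\rho_-,\qquad \liminf_{K\to\infty}\ \inf_{t\ge0,\ x\ge\sigma t+K}g\ge\rho_+,\qquad \liminf_{x\to\infty}e^{\lambda x}w(0,x)>0.
$$
Assume that $\nu:=\max_{0\le p\le\lambda}(\sigma p-Dp^2-\rho_+)\ge0$, and let $q\ge0$ satisfy $\beta:=\rho_--Dq^2>0$. Then
$$
\liminf_{t\to\infty}\inf_{0\le x\le ct}w>0\qquad\text{whenever}\qquad 0<c<c^*:=\sigma-\frac{\nu(\sigma-2Dq)}{\beta+\nu}.
$$
If also $\inf_{x\le0}w(0,x)>0$, then $\inf_{t\ge0,\,x\le0}w>0$.
\end{proposition}

\begin{proof}
Fix $\delta\in(0,\beta)$, and define $\ep,L,H$ as above. Choose $K\ge L$ so that $g\ge\rho_+-\delta/3$ for $x\ge\sigma t+K-L$. Below, $C$ denotes positive constants that are independent of $\tau$, $t$ and $x$.

\medskip\noindent{\bf Step 1.} We show that $H(\tau,\sigma\tau+K)\ge C^{-1}e^{-(\nu+\delta)\tau}$ for all $\tau\ge0$.

Let $p=\lambda\wedge\frac\sigma{2D}$ and $y=(\sigma-2Dp)\tau\ge0$. Either $p=\lambda$ or $y=0$, so $\lambda y=py$. By \eqref{eq:H} and the assumption on $w(0,\cdot)$, we have $H(0,y+K)\ge C^{-1}e^{-py}$. The segment $X(t)=y+K+2Dpt$, $0\le t\le\tau$, lies in $\{x\ge\sigma t+K\}$ and ends at $\sigma\tau+K$. So Lemma \ref{lem:bump} applies with $\rho=\rho_+$. The claim follows because
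$$
(\rho_+-Dp^2-\delta)\tau-py=-(\nu+\delta)\tau\le0.
$$

\noindent{\bf Step 2.} We show that $H$ is bounded below along a line of speed close to $c^*$.

Let $\theta=(\nu+\delta)/(\beta-\delta)$. Starting from $(\tau,\sigma\tau+K)$, apply Lemma \ref{lem:bump} for a time $\theta\tau$, with $\rho=\rho_-$ and with $q$ in place of $p$. The gain $e^{(\beta-\delta)\theta\tau}$ cancels the loss in Step 1, so
$$
H\big((1+\theta)\tau,\ (\sigma+2Dq\theta)\tau+K\big)\ge C^{-1}.
$$
Since $\tau\ge0$ is arbitrary, this says that
\begin{equation}\label{eq:ray}
H(t,c_\delta t+K)\ge C^{-1}\ \text{ for all }t\ge0,\qquad c_\delta:=\frac{\sigma+2Dq\theta}{1+\theta}=\sigma-\frac{(\nu+\delta)(\sigma-2Dq)}{\beta+\nu}.
\end{equation}

\noindent{\bf Step 3.} We fill in the region behind this line.

Lemma \ref{lem:bump} with $p=0$ and $\rho=\rho_->\delta$ shows that $H$ is nondecreasing in $t$. Thus \eqref{eq:ray} gives $H(t,x)\ge C^{-1}$ for $K\le x\le c_\delta t+K$. For $0\le x\le K$ we have $H(t,x)\ge H(0,x)\ge C^{-1}$, and this extends to $x\le0$ when $\inf_{x\le0}w(0,x)>0$. Since $w\ge H$, and $c_\delta\to c^*$ as $\delta\to0$, the proof is complete.
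\end{proof}

\subsection{Estimating $c_1$, $c_2$ and $|c_3|$ from below}

\begin{corollary}\label{cor:persist}
The species $v$ persists on $(c_3,c_1)$, and $u$ persists on $(-\infty,c_2)$.
\end{corollary}

\begin{proof}
We apply Proposition \ref{prop:lower} with the following data.
$$
\begin{array}{c|c|c|c|c|c|c|c}
w & (D,A) & g & \rho_- & \rho_+ & \lambda & \sigma & \nu\\ \hline
v(t,x) & (d,r) & r(1-bu(t,x)) & r(1-b) & r & \lambda_v^+ & \sigma_1 & 0\\
v(t,-x) & (d,r) & r(1-bu(t,-x)) & r(1-b) & r(1-b) & \lambda_v^- & \sigma_3 & 0\\
u(t,x) & (1,1) & 1-av(t,x) & 1-a & 1 & \lambda_u & \sigma_1 & \mu
\end{array}
$$
The hypotheses on $g$ follow from $u,v\le1$ and \eqref{eq:ahead}. The values of $\nu$ follow from the discussion of \eqref{eq:max}.

In the first two rows we take $q=0$ and obtain $c^*=\sigma_1$ and $c^*=\sigma_3$. Together with Proposition \ref{prop:first}(iii), this proves the claim for $v$.

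In the third row, the last assertion of Proposition \ref{prop:lower} (with $q=0$) bounds $u$ below for $x\le0$. By Proposition \ref{prop:first}(iii), $u$ persists on $(-\infty,\cL)$. If $\ell\ge\sqrt{1-a}$, then $\cn=2\sqrt{1-a}\le\cL$ and we are done. Otherwise take $q=\ell$. Lemma \ref{lem:alg} gives $\beta+\mu=\ell(\sigma_1-2\ell)$, and hence $c^*=\sigma_1-\mu/\ell=\cn$.
\end{proof}

\section{Estimating $c_2$ and $|c_3|$ from above}\label{S4}

\subsection{A traveling super-solution}

Let $(U,V)$ be the wave in Theorem \ref{thm:LLW}(b).

\begin{lemma}\label{lem:super}
Let $c>\cL$ and $\lambda>0$ satisfy $\lambda^2-c\lambda+1-a<0$, and put $h(\xi)=(1+e^{\lambda\xi})^{-1}$. For all small $\ep>0$ and all $K\in\R$, the pair
$$
\overline u=U(\xi)+\ep h(\xi),\qquad \underline v=V(\xi)-\ep,\qquad\text{where }\xi=x-ct-K,
$$
is a super-solution in $\R\times\R$.
\end{lemma}

\begin{proof}
Write $c_0=\cL$, $F_1=1-U-aV$ and $F_2=1-bU-V$. Then
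$$
U''+c_0U'+UF_1=0,\qquad dV''+c_0V'+rVF_2=0,
$$
and $F_1(-\infty)=F_2(\pm\infty)=0$, $F_1(\infty)=1-a$.

\medskip\noindent{\bf Step 1.} We show that $P:=-U'$ and $Q:=V'$ are positive, and that $P\ge\alpha U$ near $\infty$ for some $\alpha>0$.

Both functions are nonnegative and not identically zero. Differentiating the wave equations gives
$$
P''+c_0P'+(F_1-U)P=-aUQ\le0,\qquad dQ''+c_0Q'+r(F_2-V)Q=-rbVP\le0.
$$
So $P,Q>0$ by the strong maximum principle. Next, $(e^{c_0\xi}P)'=e^{c_0\xi}UF_1$ and $U$ is decreasing. Hence, for large $\xi$,
$$
P(\xi)\ge\int_{\xi-1}^{\xi}e^{c_0(s-\xi)}U(s)F_1(s)\,ds\ge\frac{1-a}2\,e^{-c_0}\,U(\xi)=:\alpha U(\xi).
$$

\noindent{\bf Step 2.} We verify the differential inequalities.

Substituting and using the wave equations, we find
\begin{align*}
N_1[\overline u,\underline v]&=(c-c_0)P+\ep B_1, & B_1&:=-ch'-h''-hF_1+(h-a)(U+\ep h),\\
N_2[\overline u,\underline v]&=-(c-c_0)Q+\ep rB_2, & B_2&:=F_2-(1-bh)(V-\ep).
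\end{align*}
Let $\omega=c\lambda-\lambda^2-(1-a)>0$, and assume $0<\ep\le\frac12\min\{k_2,\omega\}$. Then $\underline v\ge k_2/2$. Since $h'=-\lambda h(1-h)$,
$$
-ch'-h''=h(1-h)\big[c\lambda-\lambda^2(1-2h)\big]\ge h(1-h)(c\lambda-\lambda^2)\ge0.
$$
We can therefore choose $R>0$, independent of $\ep$, so that the following hold.
\begin{itemize}
\item For $|\xi|\ge R$, we have $B_2\le F_2-(1-b)k_2/2\le0$.
\item For $\xi\le-R$, we have $h\ge a$ and $B_1\ge-hF_1+(h-a)U\ge0$. Indeed, the middle expression tends to $(1-a)k_1$ as $\xi\to-\infty$.
\item For $\xi\ge R$, we have
$$
B_1\ge h\Big[(1-h)(c\lambda-\lambda^2)-F_1-\frac\omega2\Big]-aU\ge-\frac a\alpha P.
$$
Here we used Step 1 and the fact that the bracket tends to $\omega/2$ as $\xi\to\infty$.
\end{itemize}
Thus $N_1\ge0\ge N_2$ for $|\xi|\ge R$, provided $\ep a\le\alpha(c-c_0)$. On $[-R,R]$, the functions $B_1,B_2$ are bounded uniformly in $\ep$, while $P,Q$ have positive minima. So $N_1\ge0\ge N_2$ there as well when $\ep$ is small.
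\end{proof}

\begin{lemma}\label{lem:cone}
Let $(u,v)$ be any solution of \eqref{eq:sys} with values in $[0,1]^2$. Let $c<c'<\hat c$ and $\lambda>0$.
\begin{itemize}
\item[\rm(a)] Suppose that $c>\cL$, $\lambda^2-c\lambda+1-a<0$, and
\begin{itemize}
\item[\rm(i)] $\limsup_{t\to\infty}\sup_{0\le x\le\hat ct}u\le k_1$ and $\liminf_{t\to\infty}\inf_{0\le x\le\hat ct}v\ge k_2$;
\item[\rm(ii)] $v(t,\hat ct)\to1$ and $e^{\lambda(\hat c-c)t}u(t,\hat ct)\to0$ as $t\to\infty$.
\end{itemize}
Then $\sup_{c't\le x\le\hat ct}u\to0$ as $t\to\infty$.
\item[\rm(b)] Suppose that $c>\tcL$, $d\lambda^2-c\lambda+r(1-b)<0$, and
\begin{itemize}
\item[\rm(i)] $\limsup_{t\to\infty}\sup_{-\hat ct\le x\le0}v\le k_2$ and $\liminf_{t\to\infty}\inf_{-\hat ct\le x\le0}u\ge k_1$;
\item[\rm(ii)] $u(t,-\hat ct)\to1$ and $e^{\lambda(\hat c-c)t}v(t,-\hat ct)\to0$ as $t\to\infty$.
\end{itemize}
Then $\sup_{-\hat ct\le x\le-c't}v\to0$ as $t\to\infty$.
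\end{itemize}
\end{lemma}

\begin{proof}
Part (b) is part (a) in the variables of Remark \ref{rmk:swap}, where speeds are divided by $\sqrt{dr}$ and $\lambda$ becomes $\lambda\sqrt{d/r}$. To prove (a), fix $\ep$ as in Lemma \ref{lem:super}. Choose $T>0$ so that, for $t\ge T$,
$$
u\le k_1+\frac\ep2\ \text{ and }\ v\ge k_2-\frac\ep2\ \text{ on }[0,\hat ct],\qquad
v(t,\hat ct)\ge1-\ep,\qquad u(t,\hat ct)\le\frac\ep2e^{-\lambda(\hat c-c)t}.
$$
Then choose $K>0$ so large that
$$
U(\xi)+\ep h(\xi)\ge k_1+\frac\ep2\quad\text{and}\quad V(\xi)-\ep\le k_2-\frac\ep2\qquad\text{for }\xi\le\hat cT-K.
$$
We compare $(u,v)$ with $(\overline u,\underline v)$ in $\Omega=\{t\ge T,\ 0\le x\le\hat ct\}$. On the boundary parts $t=T$ and $x=0$ we have $\xi\le\hat cT-K$, so $u\le\overline u$ and $v\ge\underline v$ there. On the part $x=\hat ct$ we have $\underline v\le1-\ep\le v$ and, as $h$ is decreasing,
$$
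\overline u\ge\ep h\big((\hat c-c)t\big)\ge\frac\ep2e^{-\lambda(\hat c-c)t}\ge u.
$$
Hence $u\le U(\xi)+\ep h(\xi)$ in $\Omega$. For $x\ge c't$ we have $\xi\ge(c'-c)t-K\to\infty$, and the conclusion follows.
\end{proof}

\subsection{Estimating $c_2$ from above}

\begin{proposition}\label{prop:c2}
If $\sigma_1>\sigma_2$, then $u\to0$ on $(c_2,\infty)$.
\end{proposition}

\begin{proof}
Fix $c\in(c_2,\sigma_1)$. By Lemma \ref{lem:alg},
$$
\lambda_*^2-c\lambda_*+1-a=\lambda_*(\cn-c)<0\qquad\text{and}\qquad\lambda_*(\sigma_1-c)<\mu=\kappa\sigma_1-\kappa^2-1.
$$
So we may choose $\hat c\in(\max\{c,\sigma_2\},\sigma_1)$ with
\begin{equation}\label{eq:chat}
\lambda_*(\hat c-c)<\kappa\hat c-\kappa^2-1.
\end{equation}
We check the hypotheses of Lemma \ref{lem:cone}(a) with $\lambda=\lambda_*$. Since $v$ persists on $(c_3,c_1)$, Lemma \ref{lem:entire}(a) gives (i). Since also $u\to0$ on $(\sigma_2,\sigma_1)$, the same lemma gives $v(t,\hat ct)\to1$. The other half of (ii) follows from \eqref{eq:chat} and Proposition \ref{prop:first}(i) with $p=\kappa$.

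Hence $u\to0$ uniformly in $c't\le x\le\hat ct$ for each $c'\in(c,\hat c)$. The same holds in $x\ge\hat ct$, because $\hat c>\sigma_2$. As $c$ and $c'$ can be taken arbitrarily close to $c_2$, the proof is complete.
\end{proof}

\subsection{Estimating $|c_3|$ from above}

\begin{proposition}\label{prop:c3}
We have $v\to0$ on $(-\infty,c_3)$.
\end{proposition}

\begin{proof}
Let $s=d\lambda_3+r/\lambda_3$. Proposition \ref{prop:first}(i) gives
\begin{equation}\label{eq:left}
v\le Me^{\lambda_3(x+st)},
\end{equation}
so $v\to0$ on $(-\infty,-s)$. Fix $c>|c_3|$. Since $d\lambda_3^2-c\lambda_3+r(1-b)=\lambda_3(\sigma_3-c)<0$, there is $\lambda\in(0,\lambda_3)$ with $d\lambda^2-c\lambda+r(1-b)<0$. Choose $\hat c>\max\{c,s\}$ so large that $\lambda(\hat c-c)<\lambda_3(\hat c-s)$.

Since $u$ persists on $(-\infty,c_2)$, Lemma \ref{lem:entire}(b) gives hypothesis (i) of Lemma \ref{lem:cone}(b). Applied on $(-\infty,-s)$, it also gives $u(t,-\hat ct)\to1$. The other half of (ii) follows from \eqref{eq:left} and the choice of $\hat c$.

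Hence $v\to0$ uniformly in $-\hat ct\le x\le-c't$ for each $c'\in(c,\hat c)$. By \eqref{eq:left}, the same holds in $x\le-\hat ct$. It remains to take $c$ and $c'$ close to $|c_3|$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
Clearly $c_3<0<c_2$, and $c_2<c_1$ by Lemma \ref{lem:alg}. The first limit in \eqref{eq:spread} is contained in Proposition \ref{prop:first}(ii). By Corollary \ref{cor:persist} and Propositions \ref{prop:c2} and \ref{prop:c3}:
\begin{itemize}
\item on $(c_2,c_1)$, $v$ persists and $u\to0$;
\item on $(c_3,c_2)$, both species persist;
\item on $(-\infty,c_3)$, $u$ persists and $v\to0$.
\end{itemize}
Lemma \ref{lem:entire} turns these three statements into the other three limits.
\end{proof}

\section{The case of merging fronts}\label{S5}

\begin{proof}[Proof of Theorem \ref{thm:equal}]
Here $\mu=0$. By Lemma \ref{lem:alg}, $\ell$ is the smaller root of $s^2-\sigma_1s+1-a=0$. The product of the roots is $1-a$, so $\ell\le\sqrt{1-a}$, and the same lemma gives $\cn=\sigma_1$. Since $\cL\le2\le\sigma_1$, we obtain $c_2=c_1$.

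Proposition \ref{prop:first}, Corollary \ref{cor:persist} and Proposition \ref{prop:c3} were proved for $\sigma_1\ge\sigma_2$. So the first, third and fourth limits in \eqref{eq:spread} follow exactly as in the proof of Theorem \ref{thm:main}.
\end{proof}

\appendix

\section{Convergence between the fronts}

The following lemma is standard; compare \cite[Lemma 2.3]{LLL1}. We include a proof.

\begin{lemma}\label{lem:entire}
Let $I\subset\R$ be an open interval.
\begin{itemize}
\item[\rm(a)] If $v$ persists on $I$, then for all small $\eta>0$,
$$
\limsup_{t\to\infty}\sup_{x/t\in I_\eta}u\le k_1,\qquad\liminf_{t\to\infty}\inf_{x/t\in I_\eta}v\ge k_2.
$$
If moreover $u\to0$ on $I$, then $v\to1$ on $I$.
\item[\rm(b)] The same holds with $(u,k_1)$ and $(v,k_2)$ interchanged.
\end{itemize}
In particular, if both species persist on $I$, then $(u,v)\to(k_1,k_2)$ on $I$.
\end{lemma}

\begin{proof}
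We prove (a); part (b) is symmetric. Take any $t_n\to\infty$ and $x_n$ with $x_n/t_n\in I_\eta$. By parabolic estimates, a subsequence of $(u,v)(t_n+t,x_n+x)$ converges locally uniformly to a solution $(\hat u,\hat v)$ of the system on $\R^2$, with values in $[0,1]^2$. For fixed $(t,x)$ and large $n$, we have $(x_n+x)/(t_n+t)\in I_{\eta/2}$. Hence $m:=\inf\hat v>0$. Let $S=\sup\hat u$. Then
$$
\partial_t\hat u-\partial_{xx}\hat u\le\hat u(1-am-\hat u),\qquad \partial_t\hat v-d\partial_{xx}\hat v\ge r\hat v(1-bS-\hat v).
$$
Compare with the solutions of the corresponding logistic ODEs that start from $1$ and from $m$ at time $-T$, and let $T\to\infty$. This gives
$$
S\le1-am,\qquad m\ge1-bS.
$$
So $m\ge1-b+abm$, that is, $m\ge k_2$. Then $S\le1-ak_2=k_1$. If $u\to0$ on $I$, then $S=0$ and thus $m=1$. Since the sequence $(t_n,x_n)$ was arbitrary, (a) follows.
\end{proof}

\begin{thebibliography}{99}
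\small

\bibitem{AW} D.G. Aronson, H.F. Weinberger, Multidimensional nonlinear diffusion arising in population genetics, Adv. Math. 30 (1978) 33--76.

\bibitem{ES} L.C. Evans, P.E. Souganidis, A PDE approach to geometric optics for certain semilinear parabolic equations, Indiana Univ. Math. J. 38 (1989) 141--172.

\bibitem{FM} P.C. Fife, J.B. McLeod, The approach of solutions of nonlinear diffusion equations to travelling front solutions, Arch. Ration. Mech. Anal. 65 (1977) 335--361.

\bibitem{Freidlin} M.I. Freidlin, Limit theorems for large deviations and reaction-diffusion equations, Ann. Probab. 13 (1985) 639--675.

\bibitem{GGM} T. Giletti, L. Girardin, H. Matano, Spreading properties of the Fisher-KPP equation when the intrinsic growth rate is maximal in a moving patch of bounded size, arXiv:2407.21549.

\bibitem{GG} T. Giletti, J.-S. Guo, Spreading dynamics for diffusive competition systems in shifting environments, arXiv:2607.19028.

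\bibitem{GL} L. Girardin, K.-Y. Lam, Invasion of open space by two competitors: spreading properties of monostable two-species competition-diffusion systems, Proc. Lond. Math. Soc. 119 (2019) 1279--1335.

\bibitem{HS} M. Holzer, A. Scheel, Accelerated fronts in a two-stage invasion process, SIAM J. Math. Anal. 46 (2014) 397--427.

\bibitem{Kametaka} Y. Kametaka, On the nonlinear diffusion equation of Kolmogorov-Petrovskii-Piskunov type, Osaka J. Math. 13 (1976) 11--66.

\bibitem{LWY} K.-Y. Lam, C.-H. Wu, X. Yu, Invasion fronts in shifting habitats and competition systems: a Hamilton-Jacobi approach and nonlocal effects, arXiv:2607.29001.

\bibitem{LY} K.-Y. Lam, X. Yu, Asymptotic spreading of KPP reactive fronts in heterogeneous shifting environments, arXiv:2101.06698.

\bibitem{LLW} M.A. Lewis, B. Li, H.F. Weinberger, Spreading speed and linear determinacy for two-species competition models, J. Math. Biol. 45 (2002) 219--233.

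\bibitem{LWL} B. Li, H.F. Weinberger, M.A. Lewis, Spreading speeds as slowest wave speeds for cooperative systems, Math. Biosci. 196 (2005) 82--98.

\bibitem{LZ} X. Liang, X.-Q. Zhao, Asymptotic speeds of spread and traveling waves for monotone semiflows with applications, Comm. Pure Appl. Math. 60 (2007) 1--40.

\bibitem{LinLi} G. Lin, W.-T. Li, Asymptotic spreading of competition diffusion systems: the role of interspecific competitions, European J. Appl. Math. 23 (2012) 669--689.

\bibitem{LLL1} Q. Liu, S. Liu, K.-Y. Lam, Asymptotic spreading of interacting species with multiple fronts I: A geometric optics approach, Discrete Contin. Dyn. Syst. 40 (2020) 3683--3714; arXiv:1908.05025.

\bibitem{LLL2} Q. Liu, S. Liu, K.-Y. Lam, Asymptotic spreading of interacting species with multiple fronts II: Exponentially decaying initial data, J. Differential Equations 303 (2021) 407--455; arXiv:1908.05026.

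\bibitem{McKean} H.P. McKean, Application of Brownian motion to the equation of Kolmogorov-Petrovskii-Piskunov, Comm. Pure Appl. Math. 28 (1975) 323--331.

\bibitem{Rothe} F. Rothe, Convergence to pushed fronts, Rocky Mountain J. Math. 11 (1981) 617--633.

\bibitem{SK} N. Shigesada, K. Kawasaki, Biological Invasions: Theory and Practice, Oxford University Press, Oxford, 1997.

\bibitem{TF} M.M. Tang, P.C. Fife, Propagating fronts for competing species equations with diffusion, Arch. Ration. Mech. Anal. 73 (1980) 69--77.

\bibitem{WXZ} C.-H. Wu, D. Xiao, M. Zhou, Sharp estimates for the spreading speeds of the Lotka-Volterra competition-diffusion system: the strong-weak type, arXiv:2201.04389.

\end{thebibliography}

\end{document}
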